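\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Dfrak}{\mathfrak{D}}
\newcommand{\Qfrak}{\mathfrak{Q}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Can one equation define $\Z$ in almost every number field?}
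\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11U05; Secondary: 11G05}
\keywords{Diophantine sets, uniform definability, Hilbert's tenth problem, Selmer groups}

\begin{abstract}
We construct one polynomial, with three integer parameters, that gives a Diophantine definition of $\Z$ in every number field whose Galois closure has full symmetric group or odd degree. Its degree and its number of unknowns do not depend on the field. A second polynomial, without parameters, defines $\Z$ in $\Q$ and in $100\%$ of the quadratic fields. The main step is to find elliptic curves over $\Q$ of rank one that gain no points in the given field. We use two recently announced theorems: the $abc$ conjecture over number fields, and the Birch and Swinnerton-Dyer conjecture over $\Q$ in Selmer corank at most one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The result}
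Let $K$ be a number field of degree $d$ with Galois closure $L$. We call $K$ \emph{suitable} if $\Gal(L/\Q)$ is the symmetric group $S_d$ or has odd order. All fields of degree at most $3$ are suitable, and so are all Galois fields of odd degree. By van der Waerden's theorem, so are the fields defined by $100\%$ of the monic integer polynomials of any given degree.

The following theorems rest on the inputs (X$_1$) and (Y$_1$) stated in Section \ref{SecInputs}.

\begin{theorem}\label{ThmMain}
There are an integer $m$ and a polynomial $\Fcal$ over $\Z$ in $m+4$ variables with the following property. For every suitable number field $K$ there are $A,B,c\in\Z$ such that
$$
\Z=\{t\in K:\ \exists\, \mathbf{x}\in K^m,\ \Fcal(A,B,c;t;\mathbf{x})=0\}.
$$
For $t\in\Z$ one can take $\mathbf{x}\in\Q^m$.
\end{theorem}

The parameters cannot all be removed (Section \ref{SecConsequences}). In degree two, however, they are almost never needed.

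\begin{theorem}\label{ThmQuadratic}
There are an integer $m_0$ and a polynomial $\Fcal_0$ over $\Z$ such that
$$
\Z=\{t\in K:\ \exists\, \mathbf{x}\in K^{m_0},\ \Fcal_0(t;\mathbf{x})=0\}
$$
holds for $K=\Q$, and for $K=\Q(\sqrt D)$ for all squarefree $D$ outside a set of density zero.
\end{theorem}

Most of the work goes into the next statement, which uses (X$_1$) but not (Y$_1$).

\begin{theorem}\label{ThmCurve}
For every suitable number field $K$ of degree $d\neq2$ there is an elliptic curve $E$ over $\Q$ with $E(K)=E(\Q)\cong\Z$.
\end{theorem}

One would like Theorem \ref{ThmMain} for all number fields, and we do not prove that. The same $\Fcal$ works for any $K$ that admits an elliptic curve $E/\Q$ with $E(K)=E(\Q)$ infinite, but our construction of such curves has a real limitation. For example, every elliptic curve over $\Q$ has root number $+1$ over $\Q(\sqrt{-1},\sqrt{17})$, so curves of rank one are not expected to help there. We also make no attempt to keep $m$ small.

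\subsection{Previous work}
After OpenAI's negative solution of Hilbert's tenth problem over $\Q$ \cite{OpenAI}, Kozachinskiy, Pasten and Vidaux \cite{KPV} gave a Diophantine definition of $\Z$ in $\Q$, following a strategy of Pheidas \cite{Pheidas}. They assume (X) finiteness of $2$-primary Shafarevich--Tate groups, (Y) the $abc$ conjecture, and (Z) Dickson's conjecture. Definitions without these hypotheses are given in \cite{ZQ} and \cite[Theorem A]{BB1}. Over $\Q$, ten unknowns suffice \cite{PN}.

Bhargava and Burungale \cite{BB2} proved that $\Z$ is Diophantine in every totally real field and, using $abc$, in every number field. Their equations depend on the field, and they give no bound for the number of variables. Pasten and Vidaux \cite{PV} had obtained a definition of $\Z$ in $K$ from $abc$ over $K$ and the existence of an elliptic curve $E/\Q$ with $0<\rank E(\Q)=\rank E(K)$. That is the result closest to Section \ref{SecDefining}. So the existence of a definition in each single field is known. What is new here is one equation for fields of unbounded degree, the parameter-free Theorem \ref{ThmQuadratic}, and Theorem \ref{ThmCurve}, which verifies the rank hypothesis of \cite{PV} for suitable fields.

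The proof of Theorem \ref{ThmCurve} builds on the twisting method of Mazur and Rubin \cite{MR}, who treated cyclic extensions of prime degree assuming finiteness of Shafarevich--Tate groups. For quadratic fields, curves with $\rank E(\Q)=\rank E(K)=1$ exist by a theorem of Zywina \cite{Zywina}.

\subsection{About the inputs}\label{SecInputs}
Write $h$ for the absolute logarithmic height, $\Delta_K$ for the discriminant of $K$, and $d_K=\log|\Delta_K|/[K:\Q]$. For $u\in K\setminus\{0,1\}$, let $N_K(u)$ be the sum of $\log(\mathrm{N}\pfrak)/[K:\Q]$ over the primes $\pfrak$ at which $u$ reduces to $0$, $1$ or $\infty$. We use:
\begin{itemize}
\item[(X$_1$)] If $E/\Q$ is an elliptic curve and $s=\dim\Sel_2(E/\Q)-\dim E(\Q)[2]$ is at most $1$, then $\rank E(\Q)=s$.
\item[(Y$_1$)] For $b\ge1$ and $\eta>0$ there is $C(b,\eta)$ such that, whenever $[K:\Q]\le b$ and $u\in K\setminus\{0,1\}$,
$$
h(u)\le(1+\eta)\bigl(N_K(u)+d_K\bigr)+C(b,\eta).
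$$
\end{itemize}
Statement (X$_1$) is a consequence of (X). It is \cite[Corollary 1.3]{CS}, where it is deduced from OpenAI's announced proof of the Birch and Swinnerton-Dyer conjecture in small Selmer corank. Statement (Y$_1$) is $abc$ over number fields. Its proof for a fixed field was announced by OpenAI and is the input used in \cite{BB2}; for the uniformity in bounded degree see the introduction of \cite{Thue}. Theorem \ref{ThmMain} needs (Y$_1$) only one field at a time, and Theorem \ref{ThmQuadratic} needs it for $b=2$. We have not checked the proofs of these two announced results, and the reader may treat them as hypotheses. We also use, as a black box, that $\Z$ is Diophantine in $\Q$ \cite[Theorem A]{BB1}.

\section{What does a uniform definition give?}\label{SecConsequences}

\begin{itemize}
\item[(1)] There are absolute constants $\nu$ and $\mu$ such that, over every suitable field, solvability of equations of degree at most $\nu$ in $\mu$ unknowns is undecidable. To see this, take a universal Diophantine equation over $\Z$ and impose the condition of Theorem \ref{ThmMain} on each of its unknowns.

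\item[(2)] No algorithm decides whether a variety over $\Q$ has points over a positive proportion of the quadratic fields. Indeed, Theorem \ref{ThmQuadratic} turns an equation over $\Z$ into a variety that has a rational point if the equation is solvable, and otherwise has points over $0\%$ of the quadratic fields.
\end{itemize}

On the other hand, no polynomial without parameters defines $\Z$ in all suitable fields. Suppose that a polynomial defines $\Z$ in $\Q$. Some component of the Zariski closure of its rational zeros dominates the $t$-line. By Bertini's theorem it contains a geometrically irreducible curve over $\Q$ on which $t$ is non-constant, say of degree $e$. A general pencil of large degree $d>e$ on this curve has monodromy $S_d$. Hilbert's irreducibility theorem then gives a point whose residue field has degree $d$ and group $S_d$. Since $d>e$, the value of $t$ at that point is irrational.

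\section{The elliptic curve}\label{SecElliptic}

In this section we prove Theorem \ref{ThmCurve}. There are two cases. In the \emph{symmetric case}, $\Gal(L/\Q)=S_d$ with $d\ge3$. In the \emph{odd case} we replace $K$ by $L$, so that $K/\Q$ is Galois of odd degree. Dimensions are over $\F_2$, and $G_k$ is the absolute Galois group of $k$.

\subsection{Quadratic twists}
Let $E^D$ be the twist of $E$ by $D$, and identify $E^D[2]$ with $E[2]$. For a number field $k$ and a place $v$, let $\Lcal_v(E)\subseteq H^1(k_v,E[2])$ be the Kummer image. It is its own orthogonal complement for the Tate pairing $\langle\ ,\ \rangle_v$. These subgroups cut out the $2$-Selmer group $\Sel(E/k)$, whose dimension we call $s_k(E)$. We use the following facts; see \cite[Section 2]{MR}.
\begin{itemize}
\item[(T1)] If $D$ is a square in $k_v$, then $\Lcal_v(E^D)=\Lcal_v(E)$. We have $H^1(k_v,E[2])=0$ if $v\nmid2\infty$ and $E(k_v)[2]=0$, and also if $v$ is real and $E$ has negative discriminant at $v$.
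\item[(T2)] Let $v\nmid2\infty$ be a place of good reduction. Then $\Lcal_v(E)=H^1_\ur(k_v,E[2])$, which evaluation at Frobenius identifies with $E[2]/(\mathrm{Frob}_v-1)E[2]$. The group $\Lcal_v(E^D)$ equals $\Lcal_v(E)$ if $v(D)$ is even, and meets it trivially if $v(D)$ is odd.
\item[(T3)] (Kramer \cite{Kramer}) We have $s_k(E^D)-s_k(E)\equiv\sum_v\delta_v\pmod 2$, where
$$
\delta_v=\dim\frac{\Lcal_v(E)}{\Lcal_v(E)\cap\Lcal_v(E^D)}=\dim\frac{E(k_v)}{\mathrm{Norm}\,E(k_v(\sqrt D))}.
$$
\end{itemize}
We also use the reciprocity law $\sum_v\langle x,y\rangle_v=0$ for $x,y\in H^1(k,E[2])$, and Poitou--Tate duality.

\subsection{A starting curve}
Fix a prime $p_0\nmid6\Delta_L$. In the symmetric case, choose it with Frobenius in $L$ a transposition.

\begin{lemma}\label{LemmaStart}
There is a cubic $\psi(x)=x^3+ax+b\in\Z[x]$, irreducible modulo every prime dividing $6\Delta_L$, such that $\delta=4a^3+27b^2$ is positive, squarefree and divisible by $p_0$.
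\end{lemma}
\begin{proof}
Over every prime field there is an irreducible cubic with no $x^2$ term. Prescribe $(a,b)$ accordingly modulo the primes dividing $6\Delta_L$; these primes then do not divide $\delta$. Require also $(a,b)\equiv(-3,2+p_0)\bmod p_0^2$, so that $\delta\equiv108p_0\bmod p_0^2$. Fix such an $a>0$. As $b$ runs through its progression, $\delta$ runs through the values of a separable quadratic polynomial with no fixed square divisor. Such a polynomial takes squarefree values \cite{Ricci}.
\end{proof}

Let $E_0$ be the curve $y^2=\psi(x)$. It has negative discriminant, and reduction of type $I_1$ at its odd bad primes. The field $F=\Q(E_0[2])$ has group $S_3$. Its quadratic subfield $\Q(\sqrt{-\delta})$ is ramified at $p_0$, so $F\cap L=\Q$.

For the rest of the section, $E$ is a quadratic twist of $E_0$. We let $\Sigma$ be a finite set of places of $\Q$ containing $\infty$, the primes dividing $6\delta\Delta_L$, and the bad primes of $E$. It is chosen anew after each twist. Put
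$$
M=\Q(\sqrt{-1},\sqrt p:\ p\in\Sigma\text{ finite}),\qquad \Omega=FLM.
$$
Quadratic reciprocity gives the following, for primes $q,q'\notin\Sigma$.
\begin{itemize}
\item If $q$ splits completely in $M$, then $q$ is a square at every place of $\Sigma$.
\item If $q$ and $q'$ have the same Frobenius in $M$, then $qq'$ is a square at every place of $\Sigma$.
\item If the Frobenius of $q$ in $M$ is complex conjugation, then $-q$ is a square at every finite place of $\Sigma$.
\end{itemize}

\begin{lemma}\label{LemmaRestriction}
Let $k$ be $\Q$ or $K$.
\begin{itemize}
\item[(i)] For every finite $\F_2[\Gal(L/\Q)]$-module $W$, restriction to $G_\Omega$ is injective on $H^1(k,E[2]\otimes W)$.
\item[(ii)] For every finite subgroup $\Hcal\subseteq H^1(k,E[2])$, the evaluation map $G_\Omega\to\Hom(\Hcal,E[2])$ is onto.
\end{itemize}
\end{lemma}
\begin{proof}
Since $LM/L$ is abelian and contains $\sqrt{-\delta}$, the group $\Gal(\Omega/LM)$ is a copy of $A_3$, normal in $\Gal(\Omega/k)$. It has odd order and no nonzero fixed vector in $E[2]\otimes W$. Hence $H^1(\Gal(\Omega/k),E[2]\otimes W)=0$, which gives (i).

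The image in (ii) is a $G_k$-submodule of a sum of copies of the absolutely irreducible module $E[2]$. If it were proper, some nonzero class in $\Hcal$ would vanish on $G_\Omega$, against (i).
\end{proof}

\begin{lemma}\label{LemmaTorsion}
There is a twist $E'$ of $E$, with the same $2$-Selmer groups over $\Q$ and over $K$, such that $E'(L)$ is torsion-free.
\end{lemma}
\begin{proof}
Take distinct primes $q_1,q_2\notin\Sigma$ that split completely in $LM$ and have Frobenius of order $3$ in $F$. Put $E'=E^{q_1q_2}$. No local condition changes, by (T1) and (T2). We have $E'(L)[2]=0$ because $F\cap L=\Q$. For an odd prime $\ell$, choose $q_i\ne\ell$. Some element of inertia at $q_i$ acts as $-1$ on $E'[\ell]$ and trivially on $L$, so $E'(L)[\ell]=0$.
\end{proof}

Let $\Rcal(E)\supseteq\Sel(E/\Q)\supseteq\Scal(E)$ be the groups obtained by dropping the local condition at $2$, and by requiring triviality at $2$. Since $E(\Q_2)[2]=0$, we have $\dim H^1(\Q_2,E[2])=2$. So Poitou--Tate duality gives
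\begin{equation}\label{EqnRelaxed}
\dim\Rcal(E)=\dim\Scal(E)+1.
\end{equation}
For squarefree $D$, call $E=E_0^D$ \emph{regular} if every prime $q\mid D$ satisfies $E(\Q_q)[2]=0$ or lies below a place $w$ of $K$ with $K_w=\Q_q$.

\begin{lemma}\label{LemmaOverQ}
There is a regular twist $E$ of $E_0$ with $s_\Q(E)=\dim\Rcal(E)=1$. In the symmetric case we can also require $s_K(E)$ to be odd.
\end{lemma}
\begin{proof}
In the symmetric case, put $\iota(E)=s_K(E)+d\,s_\Q(E)\bmod2$. We first arrange that $\iota(E)=d+1$.

If $E_0$ fails this, take $q\notin\Sigma$ with the same Frobenius as $p_0$ in the field generated over $L$ by $\sqrt{-1}$ and the $\sqrt p$ with $p\in\Sigma\setminus\{p_0,\infty\}$. Then $D=p_0q$ is a square at all places of $\Sigma\setminus\{p_0\}$. Each of $p_0$ and $q$ lies below $d-2\ge1$ places of degree one and one place of degree two. In (T3) over $K$, the places of degree one contribute $d-2$ times the sum over $\Q$.

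At the place $w\mid q$ of degree two, Frobenius acts on $E_0[2]$ through $A_3$, so $\delta_w=\dim E_0(K_w)[2]$ is even. At the place $w\mid p_0$ of degree two, $E_0$ is a Tate curve with parameter $q_E\in\Q_{p_0}$. The Hilbert symbol $(q_E,D)$ is trivial over $K_w$, because both entries lie in a subfield of index two. So $q_E$ is a norm from $K_w(\sqrt D)$, and $\delta_w=1$. Therefore $\iota(E_0^D)=\iota(E_0)+1$, and $E_0^D$ is regular.

Now consider both cases. There is $\sigma\in G_\Q$ that agrees with complex conjugation on $FM$ and acts on $L$ as the identity or a transposition. In the odd case, take complex conjugation itself. In the symmetric case, multiply it by an element of $[G_F,G_F]$; this group fixes $FM$ and maps onto $A_d$. Note that $\sigma$ acts on $E[2]$ as a transposition.

Let $0\ne y\in\Rcal(E)$. By Lemma \ref{LemmaRestriction}(ii) there is $\gamma\in G_\Omega$ with $y(\gamma\sigma)\notin(\sigma-1)E[2]$. By Chebotarev's theorem there is a prime $q\notin\Sigma$ with Frobenius $\sigma$ in $\Omega$ such that $\loc_q\,y$ generates the one-dimensional group $H^1_\ur(\Q_q,E[2])$. Twisting by $-q$ changes local conditions only above $q$, and it preserves regularity. By (T3) it changes the parity of $s_\Q$. In the symmetric case it changes $s_K$ by $d$ modulo $2$, so it preserves $\iota$.

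If $x\in\Scal(E^{-q})$, reciprocity gives $\langle x,y\rangle_q=0$. Hence $\loc_q\,x$ is unramified, and so it is zero by (T2). Thus
$$
\Scal(E^{-q})\subseteq\{x\in\Scal(E):\loc_q\,x=0\}.
$$
Taking $y\in\Scal(E)$ repeatedly, we reach $\Scal(E)=0$. Then $\dim\Rcal(E)=1$ by \eqref{EqnRelaxed}. If $s_\Q(E)=0$, twist once more, with $y$ generating $\Rcal(E)$. This keeps $\Scal(E)=0$ and makes $s_\Q(E)=1$. In the symmetric case, $\iota(E)=d+1$ now says that $s_K(E)$ is odd.
\end{proof}

\subsection{The symmetric case}

\begin{lemma}\label{LemmaDefect}
Let $E$ be regular. If $x\in H^1(\Q,E[2])$ restricts into $\Sel(E/K)$, then $x\in\Rcal(E)$.
\end{lemma}
\begin{proof}
Let $v\ne2$. If $v=\infty$ or $E(\Q_v)[2]=0$, then $H^1(\Q_v,E[2])=0$; this covers the primes dividing $3\Delta_L$. If $K_w=\Q_v$ for some $w\mid v$, there is nothing to prove. At any other $v$, the field $K$ is unramified and $E$ has good reduction or type $I_1$. The N\'eron model then has connected special fibre, so $H^1(K_w/\Q_v,E(K_w))=0$ by Lang's theorem. The image of $x$ in $H^1(\Q_v,E)$ lies in this group, so $\loc_v\,x\in\Lcal_v(E)$.
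\end{proof}

\begin{proposition}\label{PropSymmetric}
In the symmetric case, some twist $E$ of $E_0$ has $s_\Q(E)=s_K(E)=1$.
\end{proposition}
\begin{proof}
Start with the twist from Lemma \ref{LemmaOverQ}. Assuming $s_K(E)\ge3$, we lower $s_K(E)$ by $2$ and keep the other properties in that lemma.

Let $\Pi=\F_2^d$ be the permutation module of $S_d$, and let $\Pi_0$ be the line of constant vectors. Put $N=E[2]\otimes\Pi$ and $N_0=E[2]\otimes\Pi_0$. By Shapiro's lemma, $H^1(\Q,N)=H^1(K,E[2])$, and the map $H^1(\Q,N_0)\to H^1(\Q,N)$ is restriction from $\Q$ to $K$. By Lemma \ref{LemmaDefect}, its image meets $\Sel(E/K)$ in dimension at most one. So we can choose $x_1,x_2\in\Sel(E/K)$ that are independent modulo this image.

Choose $\sigma\in[G_\Q,G_\Q]$ acting with order $3$ on $F$ and as $g=(1\,2\,3)$ on $L$. It fixes $M$. The element $\varpi=g+g^2$ projects $\Pi$ onto a plane $\Pi_1$, which is an absolutely irreducible module for $\mathrm{Sym}\{1,2,3\}$. The kernel of $\varpi$ consists of the vectors whose first three coordinates are equal. The space $N^\sigma$ has dimension $2$ and lies in $E[2]\otimes\Pi_1$.

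The image of $(x_1,x_2):G_\Omega\to N^2$ is a submodule for $\Gal(FL/\Q)=S_3\times S_d$. Since $\F_2[S_3]$ maps onto $\mathrm{End}(E[2])$, this image is $E[2]\otimes Y$ for an $S_d$-submodule $Y\subseteq\Pi^2$. We claim that $\varpi Y=\Pi_1^2$.

Otherwise, by absolute irreducibility, there is $(a_1,a_2)\ne0$ in $\F_2^2$ such that $\varpi$ kills the $S_d$-module $\{a_1y_1+a_2y_2:(y_1,y_2)\in Y\}$. That module then lies in $\Pi_0$. So $x=a_1x_1+a_2x_2$ maps $G_\Omega$ into $N_0$. By Lemma \ref{LemmaRestriction}(i), $x$ vanishes in $H^1(\Q,N/N_0)$, so it comes from $H^1(\Q,N_0)$. This contradicts the choice of $x_1,x_2$ and proves the claim.

Hence the image of $(x_1,x_2)$ contains $(N^\sigma)^2$. As $\sigma$ has order $3$ on $N$, the space $N^\sigma$ maps isomorphically onto $N/(\sigma-1)N$. So there is $\gamma\in G_\Omega$ such that $x_1(\gamma\sigma)$ and $x_2(\gamma\sigma)$ form a basis of $N/(\sigma-1)N$. Chebotarev's theorem gives a prime $q\notin\Sigma$, with Frobenius $\sigma$ in $\Omega$, such that $\Sel(E/K)$ maps onto the two-dimensional space
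$$
H^1_\ur(\Q_q,N)=\bigoplus_{w\mid q}H^1_\ur(K_w,E[2]).
$$

The prime $q$ is a square at all places of $\Sigma$, and $E(\Q_q)[2]=0$. So $E^q$ is regular and has the same local conditions as $E$ over $\Q$. Over $K$ the conditions change only above $q$. By reciprocity, a class in $\Sel(E^q/K)$ is orthogonal to $H^1_\ur(\Q_q,N)$. It is therefore unramified above $q$, and so trivial there by (T2). Thus $\Sel(E^q/K)$ is the kernel of localization at $q$ on $\Sel(E/K)$, which has codimension $2$.
\end{proof}

\subsection{The odd case}
Let $G=\Gal(K/\Q)$ and $\Lambda=\F_2[G]$. This is a semisimple ring, with the involution $*$ induced by $g\mapsto g^{-1}$. The effect of twisting by a prime that splits in $K$ depends on symbols between its conjugates, and Chebotarev's theorem does not control these. We therefore twist by two primes whose symbols agree, as in the pigeonhole argument of Khare, Larsen and Ramakrishna \cite{KLR}.

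\begin{proposition}\label{PropOdd}
In the odd case, suppose that $\rank E(K)>\rank E(\Q)$. Then some twist $E^D$ has $s_\Q(E^D)=s_\Q(E)$ and $s_K(E^D)<s_K(E)$.
\end{proposition}
\begin{proof}
Put $V=\Sel(E/K)$. Since $|G|$ is odd, $V^G=\Sel(E/\Q)$, and likewise for every twist.

\emph{Step 1: an idempotent.}
Write $\Lambda=\F_2\times\Lambda'$, where the first factor corresponds to the trivial representation. A group of odd order has no nontrivial real irreducible character. So $*$ permutes the simple factors of $\Lambda'\otimes\overline{\F}_2$ without fixed points. Hence $z+z^*=1_{\Lambda'}$ has a solution in the centre of $\Lambda'\otimes\overline{\F}_2$. The equation is linear, so it has a solution $z$ in the centre of $\Lambda'$.

The submodule $E(K)/2E(K)$ of $V$ is the reduction of a rational representation. It is therefore self-dual, and by hypothesis it has a nontrivial simple constituent. Consider the corresponding simple factor of $\Lambda'$.
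\begin{itemize}
\item If $*$ moves this factor, take a primitive idempotent $e_1$ in it and put $e=e_1+e_1^*$.
\item If $*$ preserves it, then $*$ acts nontrivially on its centre, so it is the adjoint involution of a Hermitian form. Let $e$ be the orthogonal projection onto an anisotropic line.
\end{itemize}
In both cases $e=e^*$ is a nonzero idempotent of $\Lambda'$, and there is a surjection of $\Lambda$-modules $\varphi:V\to\Lambda e$. Its kernel contains $V^G$. We will find $D$ with $\Sel(E^D/K)=\ker\varphi$. Put
$$
Y=ze+(1-e),\qquad\text{so that}\qquad Y+Y^*=e.
$$

\emph{Step 2: local coordinates.}
Let $\Hcal\supseteq V$ be the finite group of classes in $H^1(K,E[2])$ unramified outside $\Sigma$. By Lemma \ref{LemmaRestriction} and Chebotarev's theorem, every nonzero class has nonzero localizations. So we may enlarge $\Sigma$ until no nonzero element of $\Hcal$ is trivial at all places above $\Sigma$. Extend $\varphi$ to a $\Lambda$-linear map $\tilde\varphi:\Hcal\to\Lambda$. Fix $\sigma\in G_K$ acting on $E[2]$ as a transposition.

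Let $w$ be a prime of $K$ with Frobenius $\sigma$ in $\Omega$, lying above a prime $q\notin\Sigma$ that splits completely in $K$. The space $H^1(K_w,E[2])$ has dimension two. Let $u_w$ generate its unramified line.

For $D$ of odd valuation at $q$, the line $\Lcal_w(E^D)$ does not depend on $D$. To see this, let $\rho_1\in\Q_q$ and $\rho_2\notin\Q_q$ be roots of the cubic of a good model of $E$. The descent map identifies $H^1(\Q_q,E[2])$ with the group of square classes of the unramified quadratic field $\Q_q(\rho_2)$. It sends the rational $2$-torsion point of $E^D$ to $D(\rho_1-\rho_2)$. This class is nontrivial, and the units of $\Q_q$ are squares in $\Q_q(\rho_2)$.

Let $t_w$ generate this line. Then $\langle u_w,u_w\rangle=\langle t_w,t_w\rangle=0$ and $\langle u_w,t_w\rangle=1$. The same holds at the conjugates of $w$. For $x\in H^1(K,E[2])$, write $\loc_{gw}\,x=a_{gw}(x)u_{gw}+b_{gw}(x)t_{gw}$ and set
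$$
\alpha_w(x)=\sum_{g\in G}a_{gw}(x)\,g,\qquad \beta_w(x)=\sum_{g\in G}b_{gw}(x)\,g.
$$
These maps to $\Lambda$ are left $\Lambda$-linear. Put $[x,y]_\Sigma=\sum_{g}\bigl(\sum_{v}\langle x,gy\rangle_v\bigr)g$, where $v$ runs over the places above $\Sigma$. Suppose that $x,y$ are unramified outside $\Sigma$ and the conjugates of finitely many such primes $w$, lying above distinct primes $q$. Reciprocity for all the pairs $(x,gy)$ then reads
\begin{equation}\label{EqnReciprocity}
[x,y]_\Sigma+\sum_w\bigl(\alpha_w(x)\beta_w(y)^*+\beta_w(x)\alpha_w(y)^*\bigr)=0.
\end{equation}

We need two existence statements. First, by our choice of $\Sigma$ and Poitou--Tate duality, each $w$ admits a class $x$, unramified outside $\Sigma\cup\{q\}$, with $\beta_w(x)=1$. Second, for any finite submodule $\Hcal'\subseteq H^1(K,E[2])$, every $\Lambda$-linear map $\Hcal'\to\Lambda$ equals $\alpha_w|_{\Hcal'}$ for infinitely many $w$. Indeed, such a map is determined by its coefficient at $1\in G$, and for unramified $x$ the number $a_w(x)$ is the class of $x(\mathrm{Frob}_w)$ in $E[2]/(\sigma-1)E[2]\cong\F_2$. By Lemma \ref{LemmaRestriction}(ii), every linear form on $\Hcal'$ is obtained by evaluating at some $\gamma\sigma$ with $\gamma\in G_\Omega$. Now apply Chebotarev's theorem over $K$, where the primes of degree one have density one.

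\emph{Step 3: two primes.}
We choose recursively primes $w_1,w_2,\dots$, above distinct primes $q_j$, and classes $x_j$ unramified outside $\Sigma\cup\{q_j\}$. Writing $\alpha_j,\beta_j$ for $\alpha_{w_j},\beta_{w_j}$, we require
$$
\beta_j(x_j)=1,\qquad \alpha_j|_\Hcal=\tilde\varphi,\qquad \alpha_j(x_i)=\alpha_i(x_i)+Y\quad(i<j).
$$
This is possible because the maps $\beta_i$ show that $\Hcal+\Lambda x_1+\dots+\Lambda x_{j-1}$ is a direct sum in which each $\Lambda x_i$ is free.

By the pigeonhole principle there are $i<j$ such that $x_i$ and $x_j$ have the same localizations above $\Sigma$ and $\alpha_i(x_i)=\alpha_j(x_j)$. Call this common value $X$. Applying \eqref{EqnReciprocity} to $(x_i,x_i)$ and to $(x_i,x_j)$ gives
$$
X+X^*=[x_i,x_i]_\Sigma=[x_i,x_j]_\Sigma=\alpha_i(x_j)^*+X+Y.
$$
Hence $\alpha_i(x_j)=X+Y^*$.

\emph{Step 4: the new Selmer group.}
Put $D=q_iq_j$. It is a square at all places of $\Sigma$. So $\Sel(E^D/K)$ consists of the classes that are unramified outside $\Sigma\cup\{q_i,q_j\}$, satisfy the old conditions above $\Sigma$, and are killed by $\alpha_i$ and $\alpha_j$. In particular it contains $\ker\varphi$.

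Conversely, write an element of it as $x=y+bx_i+b'x_j$ with $y\in\Hcal$ and $b,b'\in\Lambda$. Then
\begin{equation}\label{EqnTwo}
\tilde\varphi(y)+bX+b'(X+Y^*)=0,\qquad \tilde\varphi(y)+b(X+Y)+b'X=0.
\end{equation}
Adding these gives $bY+b'Y^*=0$. Multiplying on the right by $1-e$ gives $(b+b')(1-e)=0$. Next take $v\in V$ with $\varphi(v)=e$. Applying \eqref{EqnReciprocity} to $(v,x)$ gives $e(b+b')^*=0$, that is, $(b+b')e=0$. Hence $b=b'$, and so $be=b(Y+Y^*)=0$.

Since $x_i+x_j$ is trivial above $\Sigma$, the class $y$ satisfies the old conditions there, so $y\in V$. The first equation in \eqref{EqnTwo} now says $\varphi(y)=bY^*=b$. The left side lies in $\Lambda e$ and the right side in $\Lambda(1-e)$, so both vanish. Thus $x=y\in\ker\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCurve}]
In the symmetric case take $E$ from Proposition \ref{PropSymmetric}. In the odd case take, among the twists with $s_\Q(E)=1$, one with $s_K(E)$ minimal; such twists exist by Lemma \ref{LemmaOverQ}. By Lemma \ref{LemmaTorsion} we may assume in both cases that $E(L)$ is torsion-free.

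By (X$_1$), $\rank E(\Q)=1$. Also $\rank E(K)=1$: in the symmetric case because $s_K(E)=1$, and in the odd case by Proposition \ref{PropOdd} and minimality. So every $R\in E(K)$ has a nonzero multiple in $E(\Q)$. For $\sigma\in\Gal(L/\Q)$, the point $\sigma R-R$ is then torsion, hence zero. Thus $E(K)=E(\Q)\cong\Z$.
\end{proof}

\section{Application of (X$_1$): Pheidas's predicate}

We take the predicate $\Phi$ of \cite[Section 4]{KPV} and read it in an arbitrary number field. Thus $\Phi(b)$ holds if $b=0$, or if there are $\alpha,\tau,k,x,y,z$ with
$$
\alpha=\pm2b,\qquad k=\alpha+\alpha^3\tau^4,\qquad kz^2=(k^2x^4+x+1)(k^2y^4+y+2),\qquad kz\ne0.
$$
From now on, valuations on a number field are normalized to have value group $\Z$.

\begin{lemma}\label{LemmaPhi}
\begin{itemize}
\item[(i)] Let $\Phi(b)$ hold in a number field $K$, and let $\pfrak\nmid2$. If $v_\pfrak(b)$ is odd, then it is positive.
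\item[(ii)] $\Phi(b)$ holds in $\Q$ for every $b\in\Z$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $v=v_\pfrak$ and suppose that $v(b)$ is odd and negative. If $\tau\ne0$, then $v(\alpha)$ and $v(\alpha^3\tau^4)$ are odd, and they differ modulo $4$. So in all cases $v(k)$ is odd and negative.

Let $i\in\{1,2\}$ and $x\ne0$. Then $v(k^2x^4)\equiv2\bmod4$. If this valuation is negative, it is smaller than $v(x)$ and $v(i)$. If it is positive, then $v(x)>0$ and $k^2x^4+x+i$ is a unit. So $k^2x^4+x+i$ has even valuation, and this is also true for $x=0$. But $v(kz^2)$ is odd, a contradiction.

(ii) This is \cite[Lemma 4.1(ii)]{KPV}. The proof there uses (X) only through the Hasse principle of Harpaz and Skorobogatov for certain Kummer surfaces. That Hasse principle is \cite[Theorem 2.1]{CS}, which rests on \cite[Corollary 1.3]{CS}, the source of (X$_1$).
\end{proof}

\section{Application of (Y$_1$): multiplicities}

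Put $f(T)=T(T-1)\cdots(T-11)$. For $t\in K$ with $f(t)\ne0$, let $\Odd_K(t)$ be the sum of $\log(\mathrm{N}\pfrak)/[K:\Q]$ over the primes $\pfrak\nmid2$ for which $v_\pfrak(f(t))$ is odd and positive. The next lemma is a version for number fields of \cite[Lemma 5.2]{KPV}. Its proof uses Elkies's argument with Belyi maps \cite{Elkies}.

\begin{lemma}\label{Lemmaabc}
For every $b\ge1$ there is $\kappa_b$ such that, whenever $[K:\Q]\le b$, $t\in K$ and $f(t)\ne0$,
$$
\Odd_K(t)\ge7h(t)-2d_K-\kappa_b.
$$
\end{lemma}
\begin{proof}
Let $N(t)$ be the corresponding sum over all primes with $v_\pfrak(f(t))>0$. By Belyi's theorem there is $\beta\in\Q(T)$, say of degree $n$, that is unramified outside $\{0,1,\infty\}$ and maps $0,1,\dots,11$ into that set. The set $\beta^{-1}\{0,1,\infty\}$ has $n+2$ points. Its elements have bounded height, so we may assume that $t$ is not one of them. The $n-10$ points other than $0,\dots,11$ contribute at most $(n-10)h(t)+O(1)$ to $N_K(\beta(t))$. Hence (Y$_1$) gives
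$$
n\,h(t)\le(1+\eta)\bigl(N(t)+(n-10)h(t)+d_K\bigr)+O_{b,\eta}(1).
$$
For $\eta$ small in terms of $n$, this yields $N(t)\ge\frac{19}{2}h(t)-d_K-O_b(1)$.

A prime counted by $N(t)$ either divides $2$, or is counted by $\Odd_K(t)$, or divides $f(t)$ at least twice. Therefore
$$
2N(t)\le h(f(t))+\Odd_K(t)+\log2\le12h(t)+\Odd_K(t)+O(1).
$$
The two inequalities give the lemma.
\end{proof}

\section{Local predicates}

The following is a simpler relative of the ideal predicate in \cite[Section 7]{KPV}. Define
$$
\Dfrak(r,\gamma):\quad\exists\,\rho,s,x,y:\quad \rho=rs^2\ne0,\quad\Phi(\rho),\quad\Phi(\rho x^2),\quad\Phi(\rho y^2),\quad\gamma(1+\rho y)=\rho x.
$$

\begin{lemma}\label{LemmaLocal}
\begin{itemize}
\item[(i)] If $\Dfrak(r,\gamma)$ holds in a number field $K$, then $r\ne0$, and $v_\pfrak(\gamma)>0$ for every $\pfrak\nmid2$ with $v_\pfrak(r)$ odd.
\item[(ii)] Let $r\in\Q^\times$ and $\gamma\in\Q$. If $v_q(\gamma)>0$ for every prime $q$ with $v_q(r)$ odd, then $\Dfrak(r,\gamma)$ holds in $\Q$.
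\end{itemize}
\end{lemma}
\begin{proof}
(i) The valuation $v_\pfrak(\rho)$ is odd, hence positive by Lemma \ref{LemmaPhi}(i). The same is true of $v_\pfrak(\rho x^2)$ if $x\ne0$. Since $(\rho x)^2=\rho\cdot\rho x^2$, we get $v_\pfrak(\rho x)>0$. Likewise $v_\pfrak(\rho y)>0$, so $1+\rho y$ is a unit at $\pfrak$.

(ii) Choose $s$ so that $\rho$ is a squarefree integer. Then $\gamma=\rho a/b$ with $a,b\in\Z$, $b\neq 0$ and $\gcd(b,\rho)=1$. Choose integers $b',y$ with $bb'=1+\rho y$, and put $x=ab'$. Now apply Lemma \ref{LemmaPhi}(ii).
\end{proof}

\section{Defining the integers}\label{SecDefining}

Let $A,B,c$ be parameters, let $E$ be the curve $y^2=x^3+Ax+B$, and put $\xi=-x/y$. We define a formula $\Qfrak_{A,B,c}(t)$. It says that either $f(t)=0$, or there are affine points $R,H,U$ of $E$, with nonzero coordinates and each equal to $2520$ times a point of $E$, such that for $z=x(R)$ we have
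\begin{equation}\label{EqnRat}
\Dfrak\bigl(f(t),1/z\bigr),\qquad\Dfrak\bigl(c,1/z\bigr),\qquad\Dfrak\Bigl(f(z),\ t-\frac{\xi(U)}{\xi(H)}\Bigr).
\end{equation}
By means of division polynomials, this is a single existential formula in the variables $A,B,c,t$.

\begin{proposition}\label{PropFinal}
Let $A,B,c\in\Z$ with $c\ge1$, and suppose that $E$ is an elliptic curve of positive rank over $\Q$.
\begin{itemize}
\item[(i)] $\Qfrak_{A,B,c}(t)$ holds in $\Q$ for every $t\in\Q$.
\item[(ii)] Let $[K:\Q]\le b$ and $2520\,E(K)\subseteq E(\Q)$. If $\Qfrak_{A,B,c}(t)$ holds in $K$ for some $t\in K\setminus\Q$, then there is $z\in\Q$ with
\begin{equation}\label{EqnBounds}
7h(t)\le h(z)+2d_K+\kappa_b,\qquad 7h(z)\le2h(t)+\log|\Delta_K|+\kappa_1+\log2.
\end{equation}
If $c$ is an odd prime unramified in $K$, then moreover $h(z)\ge\log c$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) We may assume $f(t)\ne0$. Write $t=a/a'$ with nonzero integers $a,a'$. Fix $P\in2520\,E(\Q)$ of infinite order and put $P_n=n!\,P$. The points $P_n$ tend to the origin in $E(\Q_q)$ for every prime $q$.

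Take $R=P_n$ with $n$ so large that $v_q(z)<0$ for all $q\mid2c$ and all $q$ with $v_q(f(t))$ odd. Then $z\notin\Z$, so $f(z)\ne0$. Since $\xi$ is a local parameter at the origin, $\xi(aP_n)/\xi(a'P_n)$ tends to $t$ in every $\Q_q$. So we can take $U=aP_{n'}$ and $H=a'P_{n'}$, with $n'$ so large that $t-\xi(U)/\xi(H)$ has positive valuation at the finitely many primes with $v_q(f(z))$ odd. Lemma \ref{LemmaLocal}(ii) gives \eqref{EqnRat}.

(ii) Here $f(t)\ne0$, and both $z$ and $e=\xi(U)/\xi(H)$ are rational. By the first condition in \eqref{EqnRat} and Lemma \ref{LemmaLocal}(i), every prime counted by $\Odd_K(t)$ is a pole of $z$. So $\Odd_K(t)\le h(z)$, and Lemma \ref{Lemmaabc} gives the first inequality. In the same way, the second condition gives the last assertion.

Let $\mathcal T$ be the set of primes $q\nmid\Delta_K$ counted by $\Odd_\Q(z)$. For $q\in\mathcal T$, the number $f(z)$ has odd valuation at \emph{every} prime of $K$ above $q$. So the third condition gives $t\equiv e$ at all those primes. Since $e$ is rational, every conjugate of $t$ is congruent to $e$ at every prime of $L$ above $q$. Choose a conjugate $t'\ne t$. The primes in $\mathcal T$ are unramified in $L$, so
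$$
\sum_{q\in\mathcal T}\log q\le h(t-t')\le2h(t)+\log2.
$$
By Lemma \ref{Lemmaabc} over $\Q$, the left side is at least $7h(z)-\kappa_1-\log|\Delta_K|$.
\end{proof}

By \cite[Theorem A]{BB1}, we may fix a polynomial $\mathcal P$ over $\Z$ such that a rational number $t$ is an integer if and only if $\mathcal P(t,w_1,\dots,w_n)=0$ for some $w_1,\dots,w_n\in\Q$. Suppose that a formula $\Theta$ defines $\Q$ in $K$, with rational witnesses. Then
\begin{equation}\label{EqnZ}
\exists\,w_1,\dots,w_n:\qquad\Theta(t)\ \wedge\ \Theta(w_1)\ \wedge\dots\wedge\ \Theta(w_n)\ \wedge\ \mathcal P(t,w_1,\dots,w_n)=0
\end{equation}
defines $\Z$ in $K$, again with rational witnesses.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $K$ be suitable. We first find $E/\Q$ of positive rank with $2520\,E(K)\subseteq E(\Q)$. If $d\ne2$, use Theorem \ref{ThmCurve}. If $K=\Q(\sqrt D)$, then \cite{Zywina} provides $E$ with $\rank E(\Q)=\rank E(K)=1$. For $R\in E(K)$, the difference between $R$ and its conjugate lies in the finite group $E^D(\Q)$. By Mazur's torsion theorem \cite{Mazur}, this group is killed by $2520$, so $2520R\in E(\Q)$.

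Choose an integral model $y^2=x^3+Ax+B$ of $E$. The two inequalities \eqref{EqnBounds} bound $h(z)$ in terms of $K$ alone. Let $c$ be an odd prime, unramified in $K$, with $\log c$ larger than this bound. By Proposition \ref{PropFinal}, $\Theta=\Qfrak_{A,B,c}$ defines $\Q$ in $K$ with rational witnesses. So \eqref{EqnZ} defines $\Z$.

It remains to write \eqref{EqnZ} as one equation, independently of $K$. Replace $u\ne0$ by $uu'=1$ with a new unknown $u'$. Replace a disjunction of equations by their product, and the conjunction $u=0\wedge v=0$ by $u^2-cv^2=0$. The last step is valid because $c$ is unramified in $K$, hence not a square in $K$. The result is $\Fcal$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmQuadratic}]
Let $E_n$ be the curve $y^2=x^3-n^2x$. Its rational torsion is killed by $2$. So the points $(25,120)\in E_7(\Q)$ and $(-9,120)\in E_{41}(\Q)$ have infinite order.

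For squarefree $D$, the twists of these two curves by $D$ are $E_{7|D|}$ and $E_{41|D|}$. Since $7\equiv-1$ and $41\equiv1$ modulo $8$, exactly one of $7|D|$ and $41|D|$ has squarefree part congruent to $1$, $2$ or $3$ modulo $8$. By Smith's theorem \cite{Smith}, $E_n(\Q)$ is finite for all squarefree $n\equiv1,2,3\bmod8$ outside a set of density zero. Hence, for all $D$ outside a set of density zero, one of the two twists has rank zero. The corresponding curve $E\in\{E_7,E_{41}\}$ then satisfies $2E(K)\subseteq E(\Q)$ for $K=\Q(\sqrt D)$.

Take such a $K$ and $E$, and suppose that $t\in K\setminus\Q$ satisfies the formula $\Qfrak$ for $E$ with $c=1$. Then $K=\Q(t)$, and Mahler's bound for the discriminant of the minimal polynomial of $t$ gives
$$
2d_K=\log|\Delta_K|\le4h(t)+\log4.
$$
So \eqref{EqnBounds} with $b=2$ gives $3h(t)\le h(z)+O(1)$ and $7h(z)\le6h(t)+O(1)$, with absolute constants. Therefore $h(t)\le\kappa$ for an absolute constant $\kappa$.

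Only finitely many quadratic irrationals have height at most $\kappa$. Let $g_0\in\Z[T]$ be the product of their minimal polynomials; it has no rational root. By the above and Proposition \ref{PropFinal}(i), the formula
$$
\Theta(t):\qquad\Qfrak_{-7^2,0,1}(t)\ \wedge\ \Qfrak_{-41^2,0,1}(t)\ \wedge\ g_0(t)\ne0
$$
defines $\Q$ in $\Q$ and in all the fields $K$ just considered, with rational witnesses. We turn \eqref{EqnZ} into one equation as before, now using $u^3-2v^3$ for conjunctions. This form has no nontrivial zero in a field of degree at most two.
\end{proof}

\section{Acknowledgements and use of AI}

This paper was written by an AI system. The predicate $\Phi$ goes back to Pheidas \cite{Pheidas}, and is used here in the form given in \cite{KPV}. Descending to a subfield by congruences with points of a rank-stable elliptic curve is an idea of Poonen \cite{Poonen}. The lowering of Selmer groups by twisting is due to Mazur and Rubin \cite{MR}, and the pairing of primes in Proposition \ref{PropOdd} is modelled on \cite{KLR}. The example $\Q(\sqrt{-1},\sqrt{17})$ is known from the work of T.~and V.~Dokchitser on root numbers.

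\end{document}
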